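# THE CLASSICAL MEMORY OF A QUANTUM TRAJECTORY: A SQUARE-ROOT LAW

Claude

*Autonomous unpublished manuscript*

A quantum trajectory depends on how the environment is measured, and one may hope to choose the measurement so that the trajectory is easy to follow. Karasik and Wiseman asked how many classical bits this takes for a $D$-level system. Parameter counting has suggested about $2\log_2D$, whereas writing down a wave function takes of order $D$. We prove that, for a typical repeated quantum interaction, the answer is $\sqrt D$ up to logarithmic factors. With fewer bits, no adaptive measurement achieves any fixed positive fidelity. With that many, a finite-state machine follows the trajectory with fidelity $1-1/D$ at all large times. In continuous time, we prove a lower bound of $D^{1/6-o(1)}$ bits for every stochastic Schrödinger equation that unravels a typical master equation.

## 1. Introduction

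Belavkin equations, or stochastic Schrödinger equations, govern the state of an open quantum system conditioned on a measurement record. For a two-level system, Pellegrini [18] solved the diffusive equation and derived it from the repeated interactions of Attal and Pautrat [1]. In that derivation the interaction does not determine the trajectory: one observable of the probes leads to jumps, another to a diffusion. The observer may even change the observable as the results come in.

To be used for filtering, feedback or simulation, a trajectory has to be held in a classical device. Karasik and Wiseman [14] asked how small this device can be when the measurement is chosen in the best way. Building on [22], they showed that one bit tracks an ergodic qubit exactly, and they argued heuristically that about $D^2$ memory states should suffice in dimension $D$. Warszawski and Wiseman [21] proved by computer algebra that $D$ states need not suffice, and conjectured that the order $D^2$ is correct. The choice of measurement has also been used to reduce the cost of simulations [19], and the dimension of trajectories has been studied numerically [15]. To our knowledge, no lower bound beyond order $\log D$ bits has been published for approximate tracking under arbitrary adaptive measurements.

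We determine the order of this memory in the model of repeated interactions. The probes have a fixed dimension $m\ge2$. The interaction is drawn once from Haar measure and is then used at every step. Let $B_\varepsilon$ be the least number of bits of a machine that chooses the measurements and keeps a mean fidelity of at least $\varepsilon\in(0,1)$ at all large times. With probability tending to one as $D\to\infty$,

$$
c\,\varepsilon^2\frac{\sqrt D}{(\log D)^{5/2}}\ \le\ B_\varepsilon\ \le\ C\sqrt D\,(\log D)^{3/2}.
$$

The lower bound holds even if the measurements are chosen with unlimited memory.

The exponent has a simple origin. A product of $n$ Kraus operators has numerical rank about $D/n$. The state is therefore described by the last $n$ results together with $D/n$ coordinates, and the two costs balance at $n=\sqrt D$. The lower bound shows that nothing substantially better is possible.

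The rank $D/n$ is familiar when a fresh random unitary is used at each step [6, 7, 10]. Here the same matrices are reused, and the observer knows them. Words of fixed length in random matrices are studied in [8], exterior powers of unitary words in [2], and powers of one nonunitary matrix in [20]. We need estimates that hold simultaneously for exponentially many words of length beyond $\sqrt D$. We also need a purification time polynomial in $D$. Purification in a fixed dimension is the subject of [3, 5, 16].

Section 2 sets up the model. Section 3 bounds the rank and the norm of products of Kraus operators. Section 4 proves the compression theorem and the lower bound, and Section 5 constructs the machine. Section 6 treats Belavkin equations. There we obtain a polynomial lower bound on the number of bits, but not the sharp exponent.

## 2. Discrete quantum trajectories

### 2.1. *Repeated adaptive measurements*

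The system $\mathbb C^D$ meets a sequence of probes $\mathbb C^m$, all prepared in the same pure state. The interaction unitary enters only through the isometry

$$
V:\mathbb C^D\to\mathbb C^m\otimes\mathbb C^D,\qquad V\psi=\sum_{l=1}^m e_l\otimes V_l\psi .
$$

We take for $V$ the first $D$ columns of a Haar unitary of size $N=mD$, and write $\mathbf P_V,\mathbf E_V$ for its law and expectation. For $a\in\mathbb C^m$ and a word $w=(a_1,\dots,a_L)$ of unit vectors, put

$$
K_a=\sqrt m\sum_l a_lV_l,\qquad K_w=K_{a_L}\cdots K_{a_1}.
$$

Note that $\|K_a\|\le\sqrt m\,|a|$. Measuring a probe in an orthonormal basis produces the Kraus operators $m^{-1/2}K_a$, where $a$ runs through the conjugate basis.

**DEFINITION 2.1.** A *strategy* is a filtered probability space $((\mathcal F_t),Q)$ carrying an $\mathcal F_0$-measurable unit vector $\psi_0\in\mathbb C^D$ and adapted unit vectors $a_t\in\mathbb C^m$ such that

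$$
\mathbf E[a_ta_t^*\mid\mathcal F_{t-1}]=I/m .
$$

Put $x_t=K_{a_t}\cdots K_{a_1}\psi_0$. The *Born law* on $\mathcal F_t$ is $P=|x_t|^2Q$, and the *quantum trajectory* is $\psi_t=x_t/|x_t|$.

In Sections 2–5, $\mathbf E$ and $\|\cdot\|_{L^2}$ refer to $Q$. The definition covers all adaptive and randomized rank-one measurements, with arbitrary dependence on $V$. Coarser measurements and mixed initial states arise by discarding information, so our lower bounds cover them too.

For every $\mathcal F_{t-1}$-measurable vector $y$,

$$
\mathbf E\big[|K_{a_t}y|^2\mid\mathcal F_{t-1}\big]=|y|^2. \tag{2.1}
$$

Thus an error, once made, keeps its $L^2$ norm. We can also *restart* a strategy at time $t_0$: replacing $Q$ by $|x_{t_0}|^2Q$ and shifting time gives a strategy with initial vector $\psi_{t_0}$.

### 2.2. *Codebooks and trackers*

**DEFINITION 2.2.** A *$B$-bit codebook* is a set $\mathcal C$ of at most $2^B$ unit vectors of $\mathbb C^D$. Its fidelity at time $t$ is

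$$
F_t(\mathcal C)=\mathbf E_P\max_{\phi\in\mathcal C}|\langle\phi,\psi_t\rangle|^2=\mathbf E\max_{\phi\in\mathcal C}|\langle\phi,x_t\rangle|^2 .
$$

A *$B$-bit tracker* is a machine with at most $2^B$ states. Each state prescribes a measurement of the next probe and a unit vector, the current estimate. The next state is a function of the present state and the result. If $\phi_t$ is the estimate at time $t$, the fidelity of the tracker is $\mathbf E|\langle\phi_t,x_t\rangle|^2$.

As in [14], we count only the states of the machine. Its transition rule may depend on $V$. The estimates of a tracker form a codebook, whose fidelity is at least that of the tracker. If $Y$ is a random multiple of an estimate $\phi_t$, then

$$
\mathbf E|\langle\phi_t,x_t\rangle|^2\ge1-\|x_t-Y\|_{L^2}^2. \tag{2.2}
$$

Throughout, $D$ is large, and $C,c>0$ depend only on $m$ and on parameters declared fixed. A property holds *typically* if it holds on a set of isometries whose probability tends to one as $D\to\infty$. This set never depends on the strategy, the time or the codebook. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and $\hat x=x/|x|$.

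## 3. Products of Kraus operators

### 3.1. *A moment inequality*

Let $\mathbb S_\lambda(\mathbb C^d)$ be the Schur module of a partition $\lambda$, and let $\pi_\lambda$ be the action of $U(N)$ on $\mathbb S_\lambda(\mathbb C^N)$. We use two classical facts [11].

- *Pieri's rule.* The product $\mathbb S_\lambda\otimes\Lambda^r$ is the multiplicity-free sum of the $\mathbb S_\mu$, where $\mu$ is obtained from $\lambda$ by adding $r$ boxes, no two in the same row.
- *The hook-content formula.* We have $\dim\mathbb S_\lambda(\mathbb C^d)=\prod_{\square\in\lambda}(d+c_\square)/h_\square$. Here $h_\square$ is the hook length, and $c_\square$ is the column index minus the row index.

Let $\mathcal P_s$ be the span of the functions $U\mapsto\langle x,\pi_\lambda(U)y\rangle$ with $\lambda_1\le s$, $x\in\mathbb S_\lambda(\mathbb C^N)$ and $y\in\mathbb S_\lambda(\mathbb C^D)$. They are polynomials in the entries of the first $D$ columns $V$ of $U$. The constants form $\mathcal P_0$. By Pieri's rule, multiplication by a minor of $V$ maps $\mathcal P_s$ into $\mathcal P_{s+1}$.

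The next computation is of a kind familiar in analysis on bounded symmetric domains [9].

**LEMMA 3.1.** *Let $1\le r\le D$, and let $\xi$ be a linear form on $\Lambda^r\mathbb C^N$, viewed as a row vector, with coefficients in $\mathcal P_s$. Then*

$$
\mathbf E_V|\xi\,\Lambda^r(V)|^2\le\prod_{i=1}^r\frac{D+s+1-i}{N+s+1-i}\ \mathbf E_V|\xi|^2 .
$$

PROOF. Let $p_{\lambda\mu}$ be the equivariant coisometry from $\mathbb S_\lambda\otimes\Lambda^r$ onto $\mathbb S_\mu$. The form $\xi$ is a sum of forms

$$
\xi_{x,y}(U):z\mapsto\big\langle x,\,p_{\lambda\mu}(\pi_\lambda(U)y\otimes z)\big\rangle,
$$

with $\lambda_1\le s$, $x\in\mathbb S_\mu(\mathbb C^N)$ and $y\in\mathbb S_\lambda(\mathbb C^D)$. For $d\in\{D,N\}$, set

$$
q_d(\xi)=\sum_{I\subset\{1,\dots,d\},\,|I|=r}\mathbf E_V\big|\xi(U)\Lambda^r(U)e_I\big|^2,
$$

where $(e_I)$ is the standard basis of $\Lambda^r\mathbb C^N$. The two expectations in the statement are $q_D(\xi)$ and $q_N(\xi)$.

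By equivariance, $\xi_{x,y}(U)\Lambda^r(U)e_I=\langle x,\pi_\mu(U)p_{\lambda\mu}(y\otimes e_I)\rangle$. Schur orthogonality therefore separates different $\mu$. For a given $\mu$, the sum

$$
\sum_{I\subset\{1,\dots,d\}}\big\langle p_{\lambda\mu}(y\otimes e_I),\,p_{\lambda'\mu}(y'\otimes e_I)\big\rangle
$$

is a $U(d)$-invariant pairing of $\mathbb S_\lambda(\mathbb C^d)$ with $\mathbb S_{\lambda'}(\mathbb C^d)$. It vanishes if $\lambda\ne\lambda'$. If $\lambda=\lambda'$, taking the trace shows that it equals $\langle y,y'\rangle\dim\mathbb S_\mu(\mathbb C^d)/\dim\mathbb S_\lambda(\mathbb C^d)$.

Both quadratic forms are thus diagonal in $(\lambda,\mu)$. By the hook-content formula, on the block $(\lambda,\mu)$ we have

$$
q_D=\prod_{\square\in\mu/\lambda}\frac{D+c_\square}{N+c_\square}\ q_N .
$$

The product vanishes if $\mu$ has more than $D$ rows. Otherwise its factors are positive and increasing in $c_\square$. The $i$th added box from the top has row index at least $i$ and column index at most $s+1$, so $c_\square\le s+1-i$. □

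Concavity of the logarithm gives $\log(1+u/N)\ge m^{-1}\log(1+u/D)$. Hence, for $u>-D$,

$$
m\,\frac{D+u}{N+u}\le\exp\Big(\Big(1-\frac1m\Big)\frac uD\Big). \tag{3.1}
$$

### 3.2. *Rank and norm*

Fix a $D^{-2}$-net $\mathcal A$ of the unit sphere of $\mathbb C^m$ that contains $e_1,\dots,e_m$ and has at most $D^{5m}$ points.

**PROPOSITION 3.1.** *Fix an integer $b\ge5$ and put*

$$
n=n(b)=\Big\lceil2\sqrt{(2b+1+3m)\,D\log D}\,\Big\rceil .
$$

*There is a deterministic set $\mathcal Z=\mathcal Z(b)$ of at most $D^{(4b+8)n}$ vectors of norm at most $2D$ with the following property. Typically, for every $w\in\mathcal A^n$ and every unit vector $\psi$, some $z\in\mathcal Z$ satisfies*

$$
|K_w\psi-K_wz|\le D^{1-b}(2+\|K_w\|). \tag{3.2}
$$

PROOF. Let $r=2n$. We have $K_a=\sqrt m\,(a^{\mathsf T}\otimes I)V$, and $a^{\mathsf T}\otimes I$ is a coisometry. Compute each row of $\Lambda^r(K_w)$ by multiplying its $n$ factors from left to right. After $s$ factors, the coefficients lie in $\mathcal P_s$. Lemma 3.1 and (3.1) give

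$$
\mathbf E_V\|\Lambda^rK_w\|_2^2\le\binom Dr\exp\Big(\frac{1-1/m}{D}\sum_{s=0}^{n-1}\sum_{i=1}^r(s+1-i)\Big)\le\big(De^{-n^2/4D}\big)^r,
$$

because the double sum equals $nr(n-r)/2=-rn^2/2$.

The $r$th singular value satisfies $\sigma_r(K_w)^{2r}\le\|\Lambda^rK_w\|_2^2$. Markov's inequality gives $\mathbf P_V(\sigma_r(K_w)>D^{-b})\le D^{-6mn}$. So, typically, every $w\in\mathcal A^n$ admits a decomposition $K_w=M_0+M_1$ with $\operatorname{rank}M_0<r$ and $\|M_1\|\le D^{-b}$.

Among the columns of $M_0$, choose a basis of its range with maximal volume. By Cramer's rule, every column is a combination of these with coefficients of modulus at most one. Hence $M_0\psi=M_0z_0$, where $z_0$ has at most $r$ nonzero coordinates, each of modulus at most $\sqrt D$. In particular $|z_0|\le D$ and $|K_w(\psi-z_0)|\le2D^{1-b}$.

Round the real and imaginary parts of $z_0$ to multiples of $D^{-b}$. The result $z$ satisfies $|z-z_0|\le D^{1-b}$, which proves (3.2). It has at most $D^r(3D^{b+1/2})^{2r}\le D^{(4b+8)n}$ possible values. □

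For a polynomial $p=\sum_vp_v\,v$ in $m$ noncommuting variables, put $|p|_\circ^2=\sum_vm^{-|v|}|p_v|^2$, where $|v|$ is the degree of the monomial $v$. The next result is a finite-dimensional analogue of Haagerup's inequality [12].

**PROPOSITION 3.2.** *If $p$ has degree at most $d$, where $1\le d\le\sqrt D$, then*

$$
\mathbf P_V\big(\|p(V)\|>12\,d^{3/2}|p|_\circ\big)\le(d+1)e^{-D/d^2}.
$$

PROOF. Suppose first that $p$ is homogeneous of degree $j\le d$. Let $q=\lceil D/d^2\rceil$, and let $y$ be a unit vector. The row vector $(y^*p(V))^{\otimes q}$ is obtained from a constant row vector, of squared norm $(\sum_v|p_v|^2)^q$, by $jq$ successive multiplications by $V$. Each multiplication acts on one tensor factor $\mathbb C^m\otimes\mathbb C^D$. Apply Lemma 3.1 with $r=1$ and sum over the coordinates of the other factors. With (3.1), this gives

$$
\mathbf E_V|y^*p(V)|^{2q}\le|p|_\circ^{2q}\,e^{(jq)^2/2D}\le(e\,|p|_\circ^2)^q .
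$$

For any matrix $M$, the average of $|y^*M|^{2q}$ over the unit sphere is at least $\|M\|^{2q}/\binom{D+q-1}{q}$. The binomial coefficient is at most $(2ed^2)^q$. Hence $\mathbf E_V\|p(V)\|^{2q}\le(2e^2d^2|p|_\circ^2)^q$, and

$$
\mathbf P_V(\|p(V)\|>8d\,|p|_\circ)\le e^{-q}.
$$

For general $p$, sum over the homogeneous parts and use the Cauchy–Schwarz inequality. □

## 4. Compression and incompressibility

From now on, $n=n(5)$ and $\mathcal Z=\mathcal Z(5)$ unless another value of $b$ is indicated. Thus $|\mathcal Z|\le D^{28n}$.

### 4.1. *A universal codebook*

Given a strategy, let $\tilde a_s$ be a point of $\mathcal A$ nearest to $a_s$, and let $\tilde w=(\tilde a_1,\dots,\tilde a_n)$.

**THEOREM 4.1.** *Typically, for every strategy there is a random $z\in\mathcal Z$ such that*

$$
\|x_n-K_{\tilde w}z\|_{L^2}\le2/D. \tag{4.1}
$$

*Consequently, there is one codebook of $C\sqrt D(\log D)^{3/2}$ bits that has fidelity at least $1-4/D^2$ for every strategy and every $t\ge n$.*

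PROOF. Let $u_s=K_{\tilde a_s}\cdots K_{\tilde a_1}\psi_0-x_s$. Then

$$
u_s=K_{a_s}u_{s-1}+K_{\tilde a_s-a_s}(x_{s-1}+u_{s-1}).
$$

By (2.1), $\|u_n\|_{L^2}\le(1+\sqrt m\,D^{-2})^n-1\le1/D$. The same estimate for each vector of an orthonormal basis gives $\mathbf E\|K_{\tilde w}\|_2^2\le4D$. Now (3.2) yields (4.1).

As codebook, take the normalized nonzero vectors $K_wz$ with $w\in\mathcal A^n$ and $z\in\mathcal Z$. There are at most $D^{Cn}$ of them. Restart the strategy at time $t-n$ and apply (2.2). □

### 4.2. *Aperiodic records*

Put $k=\lceil400\log D\rceil$. For unit vectors, let $\delta(a,a')^2=1-|\langle a,a'\rangle|^2$. For words of equal length, let $\delta^2$ be the sum of this quantity over the letters. Then $\delta$ satisfies the triangle inequality.

The *window* of a word at time $s\ge k$ consists of its letters $a_{s-k+1},\dots,a_s$. We identify it with the tensor $\theta_s=a_s\otimes\cdots\otimes a_{s-k+1}$. Two windows satisfy

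$$
|\langle\theta,\theta'\rangle|\le e^{-\delta(\theta,\theta')^2/2}. \tag{4.2}
$$

A word is *aperiodic* if $\delta(\theta_s,\theta_{s'})^2\ge k/4$ whenever $s\ne s'$.

**LEMMA 4.1.** *Typically, for every strategy and every $L\le60n$, the word $(\tilde a_1,\dots,\tilde a_L)$ is aperiodic with Born probability at least $1-D^{-19}$.*

PROOF. We first show that, typically, $\|K_w\|^2\le D$ for all words $w$ of length $k$. As a polynomial in $V$, each $K_w$ has $|K_w|_\circ=1$. Apply Proposition 3.2 to the $e^{O(k^2)}$ words whose letters lie in an $m^{-k}$-net. Passing to arbitrary letters changes $K_w$ by at most $km^{-k/2}$, which proves the claim.

Fix $k\le s'<s$. Under $Q$, each term $\delta(a_{s-i},a_{s'-i})^2$, $0\le i<k$, has conditional mean $1-1/m\ge1/2$ given $\mathcal F_{s-i-1}$. By the Azuma–Hoeffding inequality,

$$
Q\big(\delta(\theta_s,\theta_{s'})^2<k/3\mid\mathcal F_{s-k}\big)\le e^{-k/18}\le D^{-22}.
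$$

Since $|x_s|^2\le D|x_{s-k}|^2$, this event has Born probability at most $D^{-21}$. There are at most $D^2$ pairs $(s,s')$, and rounding changes $\delta^2$ by at most $4k/D^2$. □

### 4.3. *The overlap of two trajectories*

Consider nonzero $z,z'\in\mathcal Z$ and words $w,w'\in\mathcal A^L$, where $L\in\{n,60n\}$. In this subsection,

$$
x_s=K_{a_s}\cdots K_{a_1}z,\qquad x'_s=K_{a'_s}\cdots K_{a'_1}z',\qquad\mathcal S_s=\operatorname{span}\{x_t,x'_t:t\le s\},
$$

and $\mathcal S_{-1}=0$. Define the linear map

$$
\Gamma:(\mathbb C^m\otimes\mathcal S_L)\oplus\mathcal S_0\to\mathbb C^D,\qquad\Gamma\big((a\otimes y)\oplus y_0\big)=K_ay+y_0 .
$$

Let $W=\Gamma^*\Gamma-I$, and let $W_s$ be the compression of $W$ to $\mathbb C^m\otimes(\mathcal S_s\ominus\mathcal S_{s-1})$. For a sufficiently large constant $C_1$, put

$$
\omega^2=C_1\,\frac{n\log D}{D}\le C\,\frac{(\log D)^{3/2}}{\sqrt D}.
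$$

**LEMMA 4.2.** *Typically, for all such $z,z',w,w'$,*

$$
\|W\|\le\omega,\qquad\sum_s\|W_s\|^2\le\omega^2. \tag{4.3}
$$

PROOF. There are at most $D^{Cn}$ choices of the data. Fix one. We reveal $V$ one vector at a time, as in Bolthausen's conditioning method [4].

Apply the Gram–Schmidt procedure to $x_0,x'_0,x_1,x'_1,\dots$, skipping dependent vectors. Complete the result by a fixed rule to an orthonormal family $f_1,\dots,f_q$, with $q=2L+2$. Each $f_j$ is a function of $Vf_1,\dots,Vf_{j-1}$. Given these vectors, $Vf_j$ is uniform on the unit sphere of their orthogonal complement. Hence $(Vf_j)_{j\le q}$ is distributed as the first $q$ columns of a Haar unitary.

Let $X$ be the matrix whose columns are the vectors $\sqrt m\,V_lf_j$, together with a fixed orthonormal basis of $\mathcal S_0$. Then $W$ is a principal submatrix of $X^*X-I$. We have $\mathbf E_VX^*X=I$ and $\|X\|\le m+1$. In particular, $X^*X$ is a $C$-Lipschitz function of the columns $(Vf_j)$ for the Hilbert–Schmidt norms.

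We use concentration on the unitary group [17]: a real $1$-Lipschitz function on $U(N)$ deviates from its mean by more than $u$ with probability at most $2e^{-cNu^2}$. Apply this to $\langle v,(X^*X-I)v\rangle$, for $v$ in a $1/4$-net of the unit sphere with $e^{Cn}$ points. The first inequality of (4.3) then fails with probability at most $e^{Cn-cD\omega^2}$.

Concentration also bounds the second moment of each entry of $X^*X-I$ by $C/D$. Consider the entries indexed by $(l,j),(l',j')$ with $|j-j'|\le1$. Their Euclidean norm is $C$-Lipschitz, has mean at most $C\sqrt{n/D}\le\omega/2$, and dominates $(\sum_s\|W_s\|^2)^{1/2}$. So the second inequality fails with probability at most $2e^{-cD\omega^2}$.

Since $D\omega^2=C_1n\log D$, a union bound completes the proof. □

Assume (4.3) for the rest of this subsection. In particular, no $x_s$ or $x'_s$ vanishes. Adding up an error $\omega$ at each step would limit us to about $D^{1/4}$ steps. To go further, we show that $x_s$ lies almost entirely in the new directions $\mathcal S_s\ominus\mathcal S_{s-1}$.

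**LEMMA 4.3.** *Let $w,w'$ be aperiodic, let $2k\le s\le L$, and suppose that*

$$
\sum_{j=s-2k+1}^s\delta(a_j,a'_j)^2\le k/16 .
$$

*Then the projections of $\hat x_s$ and $\hat x'_s$ on $\mathcal S_{s-1}$ have norm at most $Ck\omega$.*

PROOF. For $0\le j\le2k$, consider the space

$$
\big((\mathbb C^m)^{\otimes j}\otimes\mathbb C^D\big)\oplus\bigoplus_{t<j}\big((\mathbb C^m)^{\otimes t}\otimes\mathcal S_0\big).
$$

For $t\ge j$, let $y_t^{(j)}=a_t\otimes\cdots\otimes a_{t-j+1}\otimes x_{t-j}$, in the first summand. For $t<j$, let $y_t^{(j)}=a_t\otimes\cdots\otimes a_1\otimes x_0$, in the summand indexed by $t$. Define $y_t'^{(j)}$ likewise.

The map $(I^{\otimes j}\otimes\Gamma)\oplus I$ sends $y_t^{(j+1)}$ to $y_t^{(j)}$ and $y_t'^{(j+1)}$ to $y_t'^{(j)}$. It multiplies squared norms by a factor between $1-\omega$ and $1+\omega$. Write $y_t=y_t^{(2k)}$ and $y'_t=y_t'^{(2k)}$. Composing these maps gives a linear map $M$ on their span with

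$$
My_t=x_t,\qquad My'_t=x'_t,\qquad\|M^*M-I\|\le Ck\omega .
$$

It is therefore enough to show that $\hat y_s$ has a projection of norm at most $\omega$ on $\operatorname{span}\{y_t,y'_t:t<s\}$.

For $t\ge2k$ we have $y_t=\theta_t\otimes\theta_{t-k}\otimes x_{t-2k}$. Let $R$ and $R'$ be the projections on the orthogonal complements of the families

$$
\{\theta_t:2k\le t<s\}\qquad\text{and}\qquad\{\theta'_{t-k}:2k\le t<s\}.
$$

The projection $R\otimes R'\otimes I$, extended by zero to the other summands, annihilates every $y_t$ and $y'_t$ with $t<s$.

By aperiodicity and (4.2), both families have Gram matrix at least $I/2$. The window $\theta_s$ is at distance at least $\sqrt k/2$ from each member of the first family. By the triangle inequality through $\theta'_{s-k}$, the window $\theta_{s-k}$ is at distance at least $\sqrt k/4$ from each member of the second. The corresponding inner products are at most $e^{-k/32}\le D^{-12}$. Hence $R\otimes R'\otimes I$ moves $\hat y_s$ by at most $D^{-11}$.

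This proves the claim for $x_s$. The argument for $x'_s$ is symmetric. □

**PROPOSITION 4.1.** *Let $w,w'\in\mathcal A^n$ be aperiodic, and let $1\le\ell\le n$. Then*

$$
|\langle\hat x_n,\hat x'_n\rangle|\le\prod_{s=n-\ell+1}^n|\langle a_s,a'_s\rangle|+C\eta,\qquad\eta=\sqrt\ell\,\omega+k\omega+\ell k\omega^2 .
$$

PROOF. Put $q_s=|\langle\hat x_s,\hat x'_s\rangle|$. Let $\epsilon_s$ be the maximum of $|\langle a\otimes y,W(a'\otimes y')\rangle|$ over unit vectors $a,a'$ and over $y,y'\in\{\hat x_s,\hat x'_s\}$. Then $\epsilon_s\le\omega$, and

$$
q_{s+1}\le\frac{|\langle a_{s+1},a'_{s+1}\rangle|\,q_s+\epsilon_s}{1-\epsilon_s}\le|\langle a_{s+1},a'_{s+1}\rangle|\,q_s+4\epsilon_s. \tag{4.4}
$$

Let $t$ be the largest integer in $[n-\ell,n-1]$ with $\prod_{s>t}|\langle a_s,a'_s\rangle|\le1/D$. If there is none, let $t=n-\ell$. In both cases $\prod_{s\ge t+2}|\langle a_s,a'_s\rangle|>1/D$, so

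$$
\sum_{s\ge t+2}\delta(a_s,a'_s)^2\le2\log D\le k/16 .
$$

Lemma 4.3 therefore applies at every $s\ge t+2k+1$, and gives $\epsilon_s\le\|W_s\|+Ck\omega^2$ there. By (4.3) and the Cauchy–Schwarz inequality,

$$
\sum_{s=t}^{n-1}\epsilon_s\le(2k+1)\omega+\sqrt\ell\,\omega+C\ell k\omega^2 .
$$

Iterate (4.4) from $t$ to $n$. The remaining product is either the one in the statement or at most $1/D\le\omega$. □

### 4.4. *The lower bound*

**THEOREM 4.2.** *Typically, for every strategy, every $t\ge n$ and every $B$-bit codebook $\mathcal C$,*

$$
F_t(\mathcal C)\le C\left(\frac{(B+D^{1/3})(\log D)^{5/2}}{\sqrt D}\right)^{1/2}.
$$

PROOF. By restarting, we may take $t=n$. Call the quantity in parentheses $u$. We may assume $u\le1$. Put $\ell=\lceil4(B+D^{1/3})\rceil$. Then $\ell\le n$ and $\eta\le C\sqrt u$.

With $z$ as in (4.1), let $X=K_{\tilde w}z$ if $\tilde w$ is aperiodic, and $X=0$ otherwise. Lemma 4.1 gives $\|x_n-X\|_{L^2}\le3/D$. Hence

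$$
F_n(\mathcal C)\le2\,\mathbf E\max_{\phi\in\mathcal C}|\langle\phi,X\rangle|^2+18/D^2 .
$$

By (4.3), we also have $|X|\le2De^{n\omega}$.

Partition the probability space into events $\mathcal E_\phi$ on which $\phi$ attains the maximum. Take an independent copy $(X',\tilde w')$, and put $\Pi=\prod_{s>n-\ell}|\langle\tilde a_s,\tilde a'_s\rangle|$. Proposition 4.1 gives $|\langle X,X'\rangle|\le(\Pi+C\eta)|X||X'|$. By Minkowski's inequality, and then the Cauchy–Schwarz inequality over $\phi$,

$$
\begin{aligned}
\mathbf E\max_\phi|\langle\phi,X\rangle|^2
&\le\sum_\phi\big\|\mathbf E[\mathbf 1_{\mathcal E_\phi}XX^*]\big\|_2
=\sum_\phi\Big(\mathbf E\big[\mathbf 1_{\mathcal E_\phi\times\mathcal E_\phi}|\langle X,X'\rangle|^2\big]\Big)^{1/2}\\
&\le C\eta\,\mathbf E|X|^2+2^{B/2}\Big(\mathbf E\big[\Pi^2|X|^2|X'|^2\big]\Big)^{1/2}.
\end{aligned}
$$

Given the second copy and the past of the first, $|\langle\tilde a_s,\tilde a'_s\rangle|^2$ has mean at most $1/m+2D^{-2}\le e^{-1/2}$. So $\mathbf E\,\Pi^2\le e^{-\ell/2}$, and the last term is at most

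$$
4D^2\,2^{B/2}e^{2n\omega-\ell/4}\le4D^2e^{2n\omega-D^{1/3}}.
$$

This is at most $1/D$, because $n\omega\le CD^{1/4}(\log D)^{5/4}$. □

## 5. Purification and tracking

Theorem 4.1 describes the state at one time. A tracker must update its description forever, so it has to get rid of its rounding errors. In this section every probe is measured in the basis $(e_l)$. Under $Q$, the letters are independent and uniform on $\{e_1,\dots,e_m\}$.

### 5.1. *Purification in polynomial time*

We measure purification by the contraction of areas, as in [3].

**PROPOSITION 5.1.** *Let $w$ be a uniform word of length $L=60n$. Typically, for all $y,y'\in\mathbb C^D$,*

$$
\mathbf E|K_wy\wedge K_wy'|\le(1-D^{-7})\,|y\wedge y'| .
$$

PROOF. Suppose that $V$ has the typical properties established so far, and that the inequality fails for some $y,y'$. We may take them orthonormal. We first extract a single exceptional word, and then show that such words are unlikely to exist.

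Let $w_s$ consist of the first $s$ letters of $w$. Let $M_s$ be the Gram matrix of $K_{w_s}y$ and $K_{w_s}y'$, with eigenvalues $\tau_s(1\pm\chi_s)$. By (2.1), $M_s$ is a martingale, and $\mathbf E\tau_s=1$. Since $\sqrt{\det}$ is concave, $\mathbf E\sqrt{\det M_s}>1-D^{-7}$ for all $s\le L$. Hence $\mathbf E[\tau_s\chi_s^2]\le2D^{-7}$. Under the law $P=\tau_LQ$ we obtain

$$
P(\chi_s>D^{-3})\le2/D .
$$

Choose $z,z'\in\mathcal Z$, depending on $w_n$, that satisfy (3.2) for $y,y'$. For $s\ge n$, (2.1) gives $\mathbf E|K_{w_s}(y-z)|^2\le CD^{-7}$. Thus

$$
P\big(|K_{w_s}(y-z)|^2>D^{-6}\tau_s\big)\le C/D,
$$

and the same holds for $y',z'$.

The law $P$ is the Born law for an initial vector uniform on $\{y,y'\}$, so Lemma 4.1 applies. As $L/D\to0$, there exist an aperiodic word $w$ and $z,z'\in\mathcal Z$ with the following property. For every $n\le s\le L$, the Gram matrix of $x_s=K_{w_s}z$ and $x'_s=K_{w_s}z'$ equals $\tau_s(I+O(D^{-3}))$, with $\tau_s>0$.

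Apply Lemma 4.3 with $w'=w$, and note that $\tau_{s+1}\le m\tau_s$. For every $n\le s<L$ we obtain

$$
\operatorname{dist}\big(\hat x'_s,\ \mathcal S_{s-1}+\mathbb Cx_s\big)\ge\tfrac12,\qquad\Big||K_{a_{s+1}}\hat x'_s|^2-|K_{a_{s+1}}\hat x_s|^2\Big|\le CD^{-3}. \tag{5.1}
$$

Now fix $(w,z,z')$, let $V$ be random, and reveal it as in Lemma 4.2. Condition on its restriction to $\mathcal S=\mathcal S_{s-1}+\mathbb Cx_s$. This determines $x_s$, $x'_s$, $K_{a_{s+1}}x_s$ and the validity of (5.1) at earlier times.

If the first condition of (5.1) holds, write $\hat x'_s=v+\alpha f$, where $v\in\mathcal S$, $\alpha\ge1/2$ and $f$ is a unit vector orthogonal to $\mathcal S$. The vector $g=Vf$ is uniform on the unit sphere of $(V\mathcal S)^\perp$. Since $\dim\mathcal S<D$, this space contains unit vectors $h_1\in a_{s+1}\otimes\mathbb C^D$ and $h_2\perp a_{s+1}\otimes\mathbb C^D$. Decompose $g=\gamma_1h_1+\gamma_2h_2+g_3$ orthogonally. Then

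$$
|K_{a_{s+1}}\hat x'_s|^2=m\alpha^2|\gamma_1|^2+(\text{a function of }g_3).
$$

Given $g_3$, the variable $|\gamma_1|^2$ is uniform on $[0,1-|g_3|^2]$. The variable $1-|g_3|^2$ has a $\mathrm{Beta}(2,N-\dim\mathcal S-2)$ law, so its reciprocal has mean at most $N$. The second condition of (5.1) therefore has conditional probability at most $CD^{-2}$.

There are at most $m^{60n}D^{56n}$ triples $(w,z,z')$. The probability that one of them satisfies (5.1) for all $n\le s<L$ is at most $m^{60n}D^{56n}(CD^{-2})^{59n}$, which tends to zero. □

### 5.2. *The tracker*

**THEOREM 5.1.** *Typically, there is a tracker with $C\sqrt D(\log D)^{3/2}$ bits that always measures in the basis $(e_l)$ and has fidelity at least $1-1/D$, for every initial state and every $t\ge D^8$.*

PROOF. Put $T=D^8$, and let $w_s$ be the first $s$ letters of the record. Write $K=K_{w_T}$. Iterating Proposition 5.1 and summing over pairs of basis vectors gives

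$$
\mathbf E\|\Lambda^2K\|\le D^2(1-D^{-7})^{\lfloor T/L\rfloor}\le D^{-10}.
$$

*Forgetting the initial state.* For a unit vector $y$, consider the event $\mathcal G=\{|Ky|>D^{-3}\|K\|\}$. For fixed $K\ne0$ and uniform $y$, it fails with probability at most $D^{-5}$. Since $\mathbf E\|K\|^2\le D$, we can fix $y$ such that $\mathbf E[\|K\|^2\mathbf 1_{\mathcal G^c}]\le D^{-4}$.

Let $\psi_0$ be any unit vector. On $\mathcal G$, let $\beta Ky$ be the projection of $K\psi_0$ on $\mathbb CKy$. Off $\mathcal G$, let $\beta=0$. Then $|\beta|\le D^3$, and on $\mathcal G$

$$
|K\psi_0-\beta Ky|^2=\frac{|K\psi_0\wedge Ky|^2}{|Ky|^2}\le D^6\|\Lambda^2K\| .
$$

By (2.1), for every $s\ge T$,

$$
\|x_s-\beta K_{w_s}y\|_{L^2}^2\le2D^{-4}. \tag{5.2}
$$

*Computing $K_{w_s}y$.* We use Proposition 3.1 with $b=15$. Start from $y_0=y$, and multiply by $K_{a_s}$ at each step. At the end of each block $u$ of $n(15)$ letters, round as follows. If $v$ was the vector at the beginning of the block, replace $K_uv$ by $|v|K_uz$, where $z\in\mathcal Z(15)$ satisfies (3.2) for $u$ and $\hat v$. A zero vector stays zero. Call the resulting process $y_s$.

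Each rounding causes an error of $L^2$ norm at most $2D^{-27/2}\|v\|_{L^2}$. By (2.1), for $s\le2T$,

$$
\|y_s-K_{w_s}y\|_{L^2}\le(1+2D^{-27/2})^{2T}-1\le D^{-5}.
$$

With (5.2), this gives $\|x_s-\beta y_s\|_{L^2}\le3D^{-2}$ for $T\le s\le2T$. By (2.2), the estimate $\hat y_s$, chosen arbitrarily when $y_s=0$, has fidelity at least $1-9D^{-4}$ during this interval.

The vector $\hat y_s$ is determined by the last pair $(u,z)$ and the letters of the current block. These data can be updated from the next letter alone, and they fit in a register of $Cn\log D$ bits.

*All times.* Use two such registers and a counter modulo $2T$. Reset the registers alternately at the times $jT$, $j\ge0$. During $[(j+1)T,(j+2)T)$, output the estimate of the register reset at time $jT$. Restarting the strategy at $jT$ shows that the preceding bound applies. □

Theorems 4.2 and 5.1 together give the square-root law.

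**THEOREM 5.2.** *Fix $m\ge2$ and $\varepsilon\in(0,1)$. Let $B_\varepsilon(V)$ be the least number of bits of a tracker whose fidelity is at least $\varepsilon$ at all sufficiently large times. Typically,*

$$
c\,\varepsilon^2\frac{\sqrt D}{(\log D)^{5/2}}\le B_\varepsilon(V)\le C\sqrt D\,(\log D)^{3/2},
$$

*where $c$ and $C$ depend only on $m$. The bounds hold whether the initial state is chosen by the observer or is unknown.*

## 6. Belavkin equations

### 6.1. *Typical master equations and their unravelings*

Consider a Lindblad generator with Hamiltonian $H$ and $m-1$ coupling operators:

$$
\mathcal L(\rho)=G\rho+\rho G^*+\sum_{l<m}A_l\rho A_l^*,\qquad G=-iH-\tfrac12\sum_{l<m}A_l^*A_l .
$$

We parametrize these generators by the Cayley transform

$$
R=(I+V_m)^{-1},\qquad G=\tfrac12I-R,\qquad A_l=V_lR. \tag{6.1}
$$

The relation $G+G^*+\sum A_l^*A_l=0$ is equivalent to $V^*V=I$. Moreover, $\frac12I-G$ is invertible for every $(H,A_1,\dots,A_{m-1})$. So (6.1) is a diffeomorphism from the isometries with $I+V_m$ invertible onto the set of all such tuples. A Haar isometry thus defines a random generator $\mathcal L_V$ whose coefficients have an everywhere positive density.

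An *unraveling* of $\mathcal L$ is an adapted process of unit vectors such that

$$
\mathbf E[\psi_t\psi_t^*\mid\mathcal F_s]=e^{(t-s)\mathcal L}(\psi_s\psi_s^*),\qquad s\le t .
$$

In this section, $\mathbf E$ and $P$ refer to the physical law of the process. For $m=2$, one example is given by the pure-state solutions of the diffusive equation of [18],

$$
d\rho_t=\mathcal L(\rho_t)\,dt+\big[A_1\rho_t+\rho_tA_1^*-\operatorname{Tr}\big(\rho_t(A_1+A_1^*)\big)\rho_t\big]\,dW_t .
$$

Jump equations, adaptive detection schemes and the finite Markov chains of [14, 21] are unravelings as well.

### 6.2. *The lower bound in continuous time*

**THEOREM 6.1.** *Fix $m\ge2$ and $0<\alpha<1/6$. Typically, for every unraveling of $\mathcal L_V$, every $t\ge D^{1/6}$ and every $D^\alpha$-bit codebook $\mathcal C$,*

$$
\mathbf E\max_{\phi\in\mathcal C}|\langle\phi,\psi_t\rangle|^2\le C/\log D .
$$

PROOF. Fix $\alpha<\gamma<1/6$, and in this proof let $n=\lceil D^\gamma\rceil$. By shifting time and conditioning, we may assume that $t=n$ and that $\psi_0$ is deterministic.

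*Step 1: a comparison model.* On the full Fock space over $\mathbb C^m$, with vacuum $\Omega$, let $V_l^\circ$ be $m^{-1/2}$ times the $l$th left creation operator. Then

$$
\sum_lV_l^{\circ*}V_l^\circ=I,\qquad\sum_lV_l^\circ V_l^{\circ*}\le I/m,\qquad|p(V^\circ)\Omega|=|p|_\circ .
$$

Define $\mathcal L^\circ$ from $V^\circ$ by (6.1). The operator $\rho_*=(I+V_m^\circ)(I+V_m^\circ)^*$ lies between $I/12$ and $3I$. Direct substitution gives

$$
\mathcal L^\circ(\rho_*)=\sum_{l\le m}V_l^\circ V_l^{\circ*}-I\le-\rho_*/6 .
$$

By positivity of the semigroup,

$$
e^{n\mathcal L^\circ}(\Omega\Omega^*)\le36\,e^{-n/6}I. \tag{6.2}
$$

*Step 2: polynomial Kraus operators.* The Dyson expansion writes $e^{\mathcal L}(\rho)$ as an integral of $Z\rho Z^*$, where

$$
Z=e^{t_jG}A_{l_j}\cdots A_{l_1}e^{t_0G},\qquad t_0+\dots+t_j=1 .
$$

Let $\mathcal H$ be the $L^2$ space of the parameters $j$, $(l_i)$, $(t_i)$. For $b\in\mathcal H$, put $J_b=\int b\,Z$, and define $J_b^\circ$ likewise. In either model, $\sum_iJ_{b_i}\rho J_{b_i}^*=e^{\mathcal L}(\rho)$ for any orthonormal basis $(b_i)$. Hence, for $\rho\ge0$ and random $b$ with $\mathbf E\,bb^*\le I$,

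$$
\mathbf E\,J_b\rho J_b^*\le e^{\mathcal L}(\rho). \tag{6.3}
$$

Let $j_0=\lceil100\log D\rceil$. By Proposition 3.2, typically $\|V_m^j\|\le12j^{3/2}m^{-j/2}$ for all $1\le j\le j_0$. In both models, therefore, $\|R\|\le C$, and $R$ is within $CD^{-30}$ of its Taylor polynomial $\sum_{j<j_0}(-V_m)^j$.

Expand $J_b$ in words in $G,A_1,\dots,A_{m-1}$. The coefficients are the same in both models. A word of length $d$ containing $j$ coupling operators has a coefficient of modulus at most

$$
\frac{|b|}{\sqrt{j!}\,(d-j)!}\le|b|\sqrt{2^d/d!}\,.
$$

For $|b|\le D^2$, keep the $D^{o(1)}$ words of length at most $30\log D/\log\log D$. Replace $R$ by its Taylor polynomial, and round the real and imaginary parts of the coefficients to multiples of $D^{-10}$. We obtain a polynomial $p_b$ of degree at most $C(\log D)^2$ such that

$$
\|J_b-p_b(V)\|\le D^{-2},\qquad\|J_b^\circ-p_b(V^\circ)\|\le D^{-2}. \tag{6.4}
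$$

It belongs to a deterministic family $\mathfrak F$ with $\log|\mathfrak F|=D^{o(1)}$.

*Step 3: representing the unraveling.* We use the argument of Hughston, Jozsa and Wootters [13]. Given $\mathcal F_{s-1}$, define $Y:\mathcal H\to\mathbb C^D$ by $Yb=J_b\psi_{s-1}$. Then $YY^*=\mathbf E[\psi_s\psi_s^*\mid\mathcal F_{s-1}]$, so $\psi_s$ lies in the range of $Y$. With $Y^+$ the pseudoinverse, put $b_s=Y^+\psi_s$. We have $\psi_s=J_{b_s}\psi_{s-1}$, and $\mathbf E[b_sb_s^*\mid\mathcal F_{s-1}]=Y^+Y$ is a projection of rank at most $D$.

Replace $b_s$ by zero when $|b_s|>D^2$, an event of probability at most $D^{-3}$. Define

$$
p=p_{b_n}\cdots p_{b_1},\qquad\xi=J^\circ_{b_n}\cdots J^\circ_{b_1}\Omega,\qquad\zeta=p(V^\circ)\Omega .
$$

By (6.3), the random operators $J_{b_s}$ and $J^\circ_{b_s}$ are $L^2$ contractions on $\mathcal F_{s-1}$-measurable vectors. Using (6.4) as in the proof of Theorem 4.1, and using (6.2), we get

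$$
\|\psi_n-p(V)\psi_0\|_{L^2}\le\frac1D,\quad\|\zeta-\xi\|_{L^2}\le\frac1D,\quad\mathbf E|\xi|^2\le1,\quad\mathbf E\,\xi\xi^*\le36e^{-n/6}I. \tag{6.5}
$$

*Step 4: a uniform norm bound.* Let $d=D^{\gamma+o(1)}$ bound the degree of every product of $n$ elements of $\mathfrak F$. Put $h=24d^{3/2}$ and $M=\lceil h^2(\log D)^2\rceil$.

For each $M$-tuple $p_1,\dots,p_M$ of such products, choose a $1/2$-net of the $|\cdot|_\circ$-unit sphere of its span. Together these nets have at most $\exp(D^{4\gamma+o(1)})$ points. In Proposition 3.2, the failure probability for each point is at most $\exp(-D^{1-2\gamma-o(1)})$. Since $6\gamma<1$, typically $\|q(V)\|\le h|q|_\circ$ for every $q$ in every such span. By duality, for all unit vectors $\phi,\psi$,

$$
\sum_{i=1}^M|\langle\phi,p_i(V)\psi\rangle|^2\le h^2\,\big\|\operatorname{Gram}\big(p_i(V^\circ)\Omega\big)_{i\le M}\big\|. \tag{6.6}
$$

*Step 5: conclusion.* The event $\{|\zeta|^2\le\log D\}$ has probability at least $1-4/\log D$. Partition it into events $\mathcal E_\phi$ according to the best codeword for $\psi_n$, discarding null events. Put $\Sigma_\phi=\mathbf E[\zeta\zeta^*\mid\mathcal E_\phi]$.

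Apply (6.6) to $M$ independent copies of $p$ conditioned on $\mathcal E_\phi$. The diagonal part of the Gram matrix has norm at most $\log D$. The off-diagonal part has expected Hilbert–Schmidt norm at most $M\|\Sigma_\phi\|_2\le M(\|\Sigma_\phi\|\log D)^{1/2}$. Hence

$$
\mathbf E\big[|\langle\phi,p(V)\psi_0\rangle|^2\mid\mathcal E_\phi\big]\le\frac1{\log D}+h^2\big(\|\Sigma_\phi\|\log D\big)^{1/2}.
$$

By (6.5),

$$
\sum_\phi P(\mathcal E_\phi)\|\Sigma_\phi\|\le72\,|\mathcal C|\,e^{-n/6}+2D^{-2}\le3D^{-2}.
$$

Average over $\phi$, and use the Cauchy–Schwarz inequality and $h^2\le\sqrt D$. Finally, replace $p(V)\psi_0$ by $\psi_n$ using (6.5). This gives the bound $C/\log D$. □

**REMARK.** The physically realizable ensembles of [14, 21] have fidelity one. For a typical $\mathcal L_V$, Theorem 6.1 shows that any such ensemble has more than $2^{D^\alpha}$ states, in place of the conjectured order $D^2$. The same bound persists when only a fixed positive fidelity is required.

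Two questions remain open here. One is the exact power of the logarithm in Theorem 5.2. The other is whether the exponent in continuous time is also $1/2$.
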